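\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\rr}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

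\title{A polytopal mirror theorem for quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch and Williams proved that the Newton-Okounkov bodies attached to the cluster seeds of a Grassmannian Schubert variety are cut out by a tropicalized superpotential. We extend their theorem to moduli spaces of representations of arbitrary quivers, with any dimension vector and any stability parameter. Our superpotential is an explicit sum over lattice paths. For every seed, the valuations of sections are exactly the lattice points of the superpotential polytope. Grassmannian Schubert varieties form the case of a single framed vertex, where we recover the seeds and the superpotential of Rietsch and Williams. Finally, for these Schubert varieties and their framed quiver generalizations, we show that only finitely many seeds give a polytope whose vertices have a given denominator. In particular each polytope comes from finitely many seeds.
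\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Landau-Ginzburg mirror of a toric variety knows all of its moment polytopes, which one recovers by tropicalizing the terms of the superpotential. Rietsch and Williams found the same phenomenon for Grassmannians \cite{RW19} and then for Grassmannian Schubert varieties $X_\lambda$ \cite{RW24}, with Newton-Okounkov bodies in place of moment polytopes. Their polytopal mirror theorem \cite[Theorem A]{RW24} says that for each cluster seed $G$, the Newton-Okounkov body $\Delta^\lambda_G$ of $X_\lambda$ equals the polytope $\Gamma^\lambda_G$ defined by an explicit superpotential $W^\lambda$. In this paper we show that this is one case of a theorem about arbitrary quivers.

Our starting point is that $X_\lambda$ is a moduli space of framed representations of a linearly oriented quiver of type $A$. To treat it together with other quivers we use a \emph{stepped quiver}. This is an ordered list of matrices of indeterminates, one for each arrow of a quiver, whose sizes weakly decrease at each vertex. The columns of a Young diagram give one example, and a quiver with a dimension vector gives another. A stepped quiver has a set $E$ of matrix entries and a set of \emph{nodes} $d$, which generalize the removable boxes of $\lambda$. It determines a moduli space $X_\rr$ for each integer vector $\rr=(r_d)$. We attach to it the superpotential
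\begin{equation}\label{e:W}
W=\sum_{e\in E}z_e+\sum_d q_d\sum_{\pi}z^{-\pi},
\end{equation}
where $\pi$ runs over certain lattice paths through the matrices at the node $d$, see Definition \ref{d:W}.

For example, take one vector in $\C^2$ followed by two linear maps $\C^2\to\C$. For $r_1,r_2>0$ the moduli space is a $\mathbb P^4$-bundle over $\mathbb P^2$, and
\[
W=z_1+\dots+z_6+q_1\Big(\frac{z_4z_6}{z_1z_2}+\frac{z_6}{z_2}+\frac{z_3}{z_2}\Big)+\frac{q_2}{z_3z_4z_5z_6}.
\]
For $\rr=(1,0)$ and $\rr=(0,1)$ the tropical inequalities have $3$ and $7$ integer solutions. These are the numbers of independent sections of the two tautological determinant bundles.

Several earlier works are close to ours. Jensen, King and Su categorified the Grassmannian theorem \cite{JKS}. Fujita and Oya constructed cluster Newton-Okounkov polytopes for Schubert varieties \cite{FO}, and Li, Rietsch and Yang defined superpotentials for general Schubert varieties \cite{LRY}. On the quiver side, Kalashnikov constructed toric degenerations for $Y$-shaped quiver flag varieties and for Kronecker moduli \cite{Kal1,Kal2}, see also \cite{HK}, and Fei found cluster structures on certain rings of semi-invariants \cite{Fei}. The general principle that a sum of theta functions cuts out the Newton-Okounkov bodies of a compactified cluster variety is due to Gross, Hacking, Keel and Kontsevich \cite{GHKK}, and is developed in \cite{BCMN,CMMM}. We rely on this principle. Our work consists in finding a cluster structure to which it applies, showing that the boundary divisors of the moduli space are of the required kind, and computing the potential.

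\subsection{Main results}

In Section \ref{s:cluster} we attach to every stepped quiver a pair of dual cluster varieties of dimension $|E|$. The boundary divisors of the first are indexed by the nodes $d$ and by the \emph{diagonals} $c$, which partition $E$. We write $L_{\rr,\rr'}$ for the space of sections of the boundary divisor with coefficients $(r_d)$ and $(r'_c)$. A seed $G$ gives a valuation $\val_G$ and a Newton-Okounkov body $\Delta_G(\rr,\rr')$. Expanding $W$ in the dual seed and tropicalizing gives the superpotential polyhedron $\Gamma_G(\rr,\rr')$.

\begin{mainthm}\label{t:A}
Let $G$ be any seed of any stepped quiver. The expansion of $W$ in $G$ is a Laurent polynomial with positive integer coefficients, and for all integer vectors $\rr,\rr'$ we have
\[
\val_G(L_{\rr,\rr'}\setminus\{0\})=\Gamma_G(\rr,\rr')\cap\Z^E
\qquad\text{and}\qquad
\Delta_G(\rr,\rr')=\Gamma_G(\rr,\rr').
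\]
If the quiver is acyclic and $X_\rr\neq\emptyset$, then $\Gamma_G(\rr,\mathbf 0)$ is a rational polytope and $X_\rr$ has a flat degeneration to its normal toric variety.
\end{mainthm}

No ampleness is assumed. The next result describes the varieties which are covered.

\begin{mainthm}\label{t:B}
Theorem \ref{t:A} contains the following cases.
\begin{enumerate}
\item Grassmannian Schubert varieties. Here our seeds are those of \cite{RW24} and $W=W^\lambda$, so that we recover \cite[Theorem A]{RW24}.
\item Moduli spaces of framed representations of any quiver without loops, for any stability parameter, when the framing at each vertex is at least as large as its dimension. For positive stability parameters the mirror has the dimension of the moduli space.
\item Moduli spaces of $\theta$-semistable representations of any quiver, for any dimension vector and any $\theta$.
\end{enumerate}
\end{mainthm}

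In case (3) the polyhedron has the dimension of the moduli space, but the mirror is larger. We do not remove these extra dimensions. A version with torus charts inside every quiver moduli space would prove that all of these spaces are rational, which is a well-known open problem, see \cite{Sch}.

Our last result concerns the dependence on the seed. We count two seeds as the same if they have the same Laurent monomials, that is, the same torus chart.

\begin{mainthm}\label{t:C}
Suppose that the quiver is acyclic and that all $r_d$ are positive. For each $k\ge1$ there are only finitely many seeds $G$ such that $k\Delta_G(\rr,\mathbf 0)$ is a lattice polytope. In particular, each integral equivalence class of polytopes comes from only finitely many seeds.
\end{mainthm}

Thus in infinite cluster type almost no seed gives a lattice polytope, and the denominators tend to infinity. Cho, Kim, Kim and Park have shown that infinitely many inequivalent polytopes occur for many partial flag varieties \cite{CKKP}. The statement that every polytope occurs finitely often appears to be new even for Grassmannians.

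The paper is organized as follows. Section \ref{s:notation} introduces stepped quivers and their moduli spaces, and Section \ref{s:cluster} constructs the cluster structure. In Section \ref{s:W} we define the superpotential and show that its summands are theta functions. Section \ref{s:boundary} studies the boundary divisors. We prove Theorem \ref{t:A} in Section \ref{s:proof}, complete the proof of Theorem \ref{t:B} in Section \ref{s:schubert}, and prove Theorem \ref{t:C} in Section \ref{s:finite}.

\section{Notation for stepped quivers and their moduli spaces}\label{s:notation}

\subsection{Stepped quivers}

\begin{definition}
A \emph{stepped quiver} is a finite quiver $Q$ without loops or isolated vertices, with a total order on its arrows, and with a positive integer \emph{height} $h_i(b)$ for each arrow $b$ and each endpoint $i$ of $b$. We require $h_i(b)\ge h_i(b')$ whenever $b<b'$ are both incident to $i$. Some of the sources at which all heights equal $1$ may be declared \emph{framing vertices}.

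To an arrow $b:j\to i$ we attach an $h_i(b)\times h_j(b)$ matrix of indeterminates. We let $E$ be the set of all entries, and put $R=\C[x_e:e\in E]$ and $Y=\operatorname{Spec}R$. A \emph{node} is a pair $d=(i,a)$, where $i$ is not a framing vertex and $a$ occurs as a height at $i$. We write $a^-$ for the next smaller height at $i$, or $0$ if there is none.
\end{definition}

Put $V_{i,a}=\C^a$. Let $\widetilde Y$ be the vector space whose points consist of a linear map $V_{j,h_j(b)}\to V_{i,h_i(b)}$ for each arrow $b:j\to i$, and a square matrix
\[
\eta_d:V_{i,a^-}\oplus\C^{a-a^-}\longrightarrow V_{i,a}
\]
for each node $d=(i,a)$. This is the representation space of a framed quiver whose vertices are the nodes. The group $K=\prod_d\GL(V_d)$ acts on it. We identify $Y$ with the locus where every $\eta_d$ is the identity matrix. Then $K\times Y$ maps isomorphically onto the locus where every $\eta_d$ is invertible.

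Hence each $f\in\C(Y)$ extends to a $K$-invariant rational function $\tilde f$ on $\widetilde Y$. Let $v_d(f)$ be its order of vanishing along $\{\det\eta_d=0\}$. We define
\[
L_\rr=\{f\in R: v_d(f)\ge -r_d\text{ for all }d\},\qquad X_\rr=\Proj\bigoplus_{k\ge0}L_{k\rr}.
\]
The map $f\mapsto\tilde f\prod_d(\det\eta_d)^{r_d}$ identifies $L_\rr$ with a full weight space of semi-invariants, and the weights of the $\det\eta_d$ form a basis of the characters of $K$. So the $X_\rr$ are King's moduli spaces \cite{King} for all stability parameters. If all $r_d>0$ then $Y$ is open in $X_\rr$. If $Q$ is acyclic then the only invariants are constants, and each $L_\rr$ is finite-dimensional.

Fix a node $d=(i,a)$, and call an arrow $b$ at $i$ \emph{active} if $h_i(b)\ge a$. The group $\GL_a$ acts on $Y$ by changing the first $a$ basis vectors at the end $i$ of every active arrow. We let it act on $R$ by $f(y)\mapsto f(g^{\mathsf T}y)$, so that the coordinates of a vector span the standard representation. For $\ell\le a$ and $0\neq f\in R$, let $\tp_\ell(f)$ be the largest value of $\nu_1$ among the highest weights $\nu=(\nu_1\ge\dots\ge\nu_\ell)$ of the $\GL_\ell$-isotypic components of $f$.

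\begin{lemma}\label{l:top}
\begin{enumerate}
\item We have $v_d(f)=-\tp_a(f)$.
\item Let $j\le\ell\le a$. Let $g$ be the identity matrix with its $j$-th column replaced by $\tau\gamma$, where $\gamma=(\gamma_1,\dots,\gamma_\ell,0,\dots,0)$ and $\gamma_j=1$. Regard $\tau$, the other $\gamma_p$, and the coordinates of $y$ as indeterminates. Then $\deg_\tau f(gy)\le\tp_\ell(f)$, with equality if $j=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a general point of $\{\det\eta_d=0\}$ we can use the other factors of $K$ to make every other $\eta_{d'}$ the identity. On this slice $\tilde f(\eta,y)=f(\eta^{-1}y)$. For a nonzero matrix coefficient $\phi$ of the irreducible representation of highest weight $\nu$, the function $\phi(\eta^{-1})(\det\eta)^k$ is a polynomial exactly when $k\ge\nu_1$. This proves (1).

The matrix $g$ is an element of $\GL_\ell$ independent of $\tau$, times $\operatorname{diag}(1,\dots,\tau,\dots,1)$. The inequality in (2) follows because no weight of the representation with highest weight $\nu$ has an entry larger than $\nu_1$. If $j=\ell$, then $g^{-1}$ has last column $(-\gamma_1,\dots,-\gamma_{\ell-1},\tau^{-1})$ and determinant $\tau^{-1}$. Allowing $\tau^{-1}=0$, these matrices form a slice transverse to the left $\GL_\ell$-orbits on the $\ell\times\ell$ matrices whose first $\ell-1$ columns are independent. So the degree in $\tau$ is the pole order of $f(\eta^{-1}y)$ along $\{\det\eta=0\}$, which is $\tp_\ell(f)$.
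\end{proof}

\subsection{Three families of examples}

\begin{example}[Schubert varieties]\label{ex:schubert}
Given a Young diagram $\lambda$, take one vertex $i$. For each column of $\lambda$, from left to right, take a framing vertex and an arrow from it to $i$ whose height at $i$ is the length of the column. Then $E$ is the set of boxes of $\lambda$, the nodes correspond to the removable boxes, and $Y$ is the Schubert cell, written as matrices $(I\mid x)$ with $x$ supported on $\lambda$.

For $\rr=(1,\dots,1)$ the character is the determinant of the largest space $V_{i,a}$. By the first fundamental theorem of invariant theory, $L_{k\rr}$ is spanned by the monomials of degree $k$ in the maximal minors of $(I\mid x)$. Thus $X_\rr=X_\lambda$ in its Pl\"ucker embedding, and $L_{k\rr}$ is the space called $L_k$ in \cite[\S6]{RW24}.
\end{example}

\begin{example}[Framed moduli]\label{ex:framed}
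Take a quiver without loops, a dimension vector $\alpha$, and framings $f_i\ge\alpha_i$. Give every arrow at $i$ the height $\alpha_i$, and add $f_i-\alpha_i$ arrows of this height from framing vertices to $i$. Then $\widetilde Y$ is the space of framed representations. (An isolated vertex with $f_i=\alpha_i$ may be discarded.) For an acyclic quiver and positive $\rr$, the space $X_\rr$ is a quiver flag variety \cite{Craw}.
\end{example}

\begin{example}[Unframed moduli]\label{ex:unframed}
Give every arrow at $i$ the height $\alpha_i$, use no framing vertices, and let $\rr=\theta$ satisfy $\sum\theta_i\alpha_i=0$. The scalars act trivially on $Y$, so the highest weights $(\nu^i)_i$ of any $\prod\GL_{\alpha_i}$-constituent of $L_\theta$ satisfy
\[
0=\sum_i|\nu^i|\le\sum_i\alpha_i\nu^i_1\le\sum_i\alpha_i\theta_i=0.
\]
This forces $\nu^i=(\theta_i,\dots,\theta_i)$. So $L_\theta$ is the space of semi-invariants of weight $\theta$ on $Y$, and $X_\theta$ is the moduli space of $\theta$-semistable representations of dimension $\alpha$. A loop at $i$ can first be replaced by arrows $i\to i'\to i$, with $\alpha_{i'}=\alpha_i$ and $\theta_{i'}=0$. By the fundamental theorems of invariant theory this does not change the semi-invariants.
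\end{example}

Examples \ref{ex:framed} and \ref{ex:unframed} establish parts (2) and (3) of Theorem \ref{t:B}.

\subsection{Slots, squares and diagonals}

At a vertex $i$ we form a list of \emph{slots} by running through the incident arrows in order. An incoming arrow contributes the columns of its matrix, from last to first, as \emph{vector slots}. An outgoing arrow contributes its rows, from first to last, as \emph{covector slots}. The \emph{level} of an entry is its row index in a vector slot, and its column index in a covector slot. The lengths of the slots weakly decrease along the list.

A total order on $E$ is \emph{admissible} if it lists the matrices in the order of the arrows, and inside a matrix $x_{pq}$ weakly precedes $x_{p'q'}$ whenever $p\le p'$ and $q\ge q'$. So vector slots are read by increasing level, and covector slots by decreasing level. For each $i$ there is an admissible order \emph{adapted to $i$}, in which the matrices at $i$ are read one slot at a time.

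\begin{definition}
A \emph{square} $\sigma$ at $i$ consists of the four entries at two consecutive levels of two consecutive slots at $i$. We name them $A<B$ in the earlier slot and $C<D$ in the later slot. A square inside one matrix is a square at both ends of the arrow, with $B$ and $C$ exchanged, and we count it once.

Let $M=\Z^E$ have basis $(\eps_e)$, and let $N$ be the dual lattice, with dual basis $(\eps_e^*)$. We put
\begin{equation}\label{e:un}
u_\sigma=\eps_B+\eps_C-\eps_A-\eps_D\in M,\qquad n_\sigma=\eps_A^*-\eps_D^*\in N.
\end{equation}
\end{definition}

In every admissible order, $A$ is the first entry of the square and $D$ is the last. An entry is the $A$ of at most one square. Indeed, if it plays this role at both of its vertices, then it is last in neither its row nor its column, so both squares lie in its matrix and coincide. The same holds for $D$. In particular the $u_\sigma$ are part of a basis of $M$, and the $n_\sigma$ are part of a basis of $N$.

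The relations $A\sim D$ therefore partition $E$ into chains, which we call \emph{diagonals}. We write $\one_c\in M$ for the indicator vector of a diagonal $c$, and $\one=\sum_c\one_c$. Every $n_\sigma$ vanishes on these vectors.

\section{Cluster structures for stepped quivers}\label{s:cluster}

\subsection{Dual seeds and theta functions}

We use the lattice description of seeds from \cite{GHKK}. A \emph{seed} consists of vectors $u_\sigma\in M$ and $n_\sigma\in N$, each family being part of a basis and the matrix $\langle n_\sigma,u_\rho\rangle$ being skew-symmetric, together with Laurent monomials $t^m$ ($m\in M$) and $z^n$ ($n\in N$) on two dual tori. Write $[x]_+=\max(x,0)$. Mutation at $\kappa$ negates $u_\kappa$ and $n_\kappa$, and sets
\begin{align*}
u'_\sigma&=u_\sigma+[\langle n_\kappa,u_\sigma\rangle]_+u_\kappa, &
n'_\sigma&=n_\sigma+[\langle n_\kappa,u_\sigma\rangle]_+n_\kappa\qquad(\sigma\ne\kappa),\\
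t'^{\,m}&=t^m(1+t^{u_\kappa})^{-\langle n_\kappa,m\rangle}, &
z'^{\,n}&=z^n(1+z^{-n_\kappa})^{-\langle n,u_\kappa\rangle}.
\end{align*}
In a basis of $M$ containing the $u_\sigma$, these formulas are $\mathcal X$-mutation of $t$ and $\mathcal A$-mutation of $z$, as in \cite{RW24}. If one uses instead a basis of $N$ containing the $n_\sigma$, the formula for $t$ is $\mathcal A$-mutation with exchange ratios $t^{u_\sigma}$.

Let $\Psi(m)=m+[\langle n_\kappa,m\rangle]_+u_\kappa$, and let $\Psi_G$ be the composite of these maps along the mutations from the initial seed to $G$. For a positive Laurent polynomial $P$ in $z$, let $\Trop(P)(m)$ be the minimum of $\langle n,m\rangle$ over its exponents $n$. The formula for $z'$ is subtraction-free and tropicalizes to $\Psi$. So if the expansion $P^G$ of $P$ in $G$ is also a positive Laurent polynomial, then
\begin{equation}\label{e:trop}
\Trop(P^G)\circ\Psi_G=\Trop(P).
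\end{equation}

Let $U$, respectively $U^\vee$, be the ring of functions that are Laurent in $t$, respectively $z$, in every seed. Both are upper cluster algebras of full rank with inverted frozen variables. For $U^\vee$ we take the exchange ratios $z^{-n_\sigma}$, so that the two exchange matrices have the same principal part. By \cite[Corollary 1.9]{BFZ}, a Laurent polynomial in $z$ in a given seed lies in $U^\vee$ if and only if
\begin{equation}\label{e:div}
\text{its part supported on }n+\Z n_\sigma\text{ is divisible by }(1+z^{n_\sigma})^h\text{ whenever }\langle n,u_\sigma\rangle=-h<0.
\end{equation}

\begin{theorem}[{\cite[Theorem 0.3, Proposition 0.14]{GHKK}, \cite[Theorem 1.1(1)]{CMMM}}]\label{t:theta}
Suppose that the $g$-vectors of the cluster monomials of $U$, with frozen variables inverted, do not lie in a half-space. Then $U$ has a basis of theta functions $\vartheta_m$, $m\in M$, with the following properties.
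\begin{enumerate}
\item In each seed $G$, the function $\vartheta_m$ is $t^{\Psi_G(m)}$ times a polynomial in the $t^{u_\sigma}$ with constant term $1$ and nonnegative integer coefficients. This polynomial depends only on $\Psi_G(m)$ and on the vectors $u_\sigma,n_\sigma$ of $G$.
\item Cluster monomials are theta functions, and $\vartheta_{m+m'}=t^{m'}\vartheta_m$ if every $n_\sigma$ vanishes on $m'$.
\item \textup{(Valuative independence.)} Fix a seed and $n\in N$, and let $v_n(f)$ be the minimum of $\langle n,m\rangle$ over the exponents $m$ of $f$. Then $v_n(\sum a_m\vartheta_m)=\min\{v_n(\vartheta_m):a_m\ne0\}$.
\end{enumerate}
\end{theorem}

The hypothesis depends only on the principal part of the exchange matrix. So when it holds, the same conclusions hold for $U^\vee$.

\subsection{A Poisson bracket}

For an arrow $b$ at $i$, the Lie algebra $\mathfrak{gl}_{h_i(b)}$ acts on $R$ by derivations $E^{i,b}_{pq}$. Explicitly, $E^{i,b}_{pq}$ is the sum over the slots of $b$ at $i$ of $x_p\,\partial/\partial x_q$ for vector slots, and of $-x_q\,\partial/\partial x_p$ for covector slots, where subscripts denote levels. Define
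\begin{equation}\label{e:bracket}
\{f,g\}=\sum_i\ \sum_{b,b'\text{ at }i}\ \sum_{p,q\le\min(h_i(b),h_i(b'))}\big(\sgn(q-p)+\sgn(b'-b)\big)\,E^{i,b}_{qp}(f)\,E^{i,b'}_{pq}(g).
\end{equation}
On a single matrix this is the standard Poisson bracket
\[
\{x_{pq},x_{p'q'}\}=\big(\sgn(p'-p)+\sgn(q-q')\big)x_{pq'}x_{p'q}.
\]
For constant heights, \eqref{e:bracket} is an instance of the construction of Fock and Rosly \cite{FR}. See \cite{LM} for a general treatment and \cite{Jor} for a quantum analogue.

Give the entry $(p,q)$ of the matrix of $b:j\to i$ the weight $\chi_{i,p}-\chi_{j,q}$, where the $\chi_{i,p}$ are orthonormal. These weights define an action of a torus $H$ on $R$ which preserves the bracket. Fix an admissible order.

\begin{lemma}\label{l:poisson}
The bracket \eqref{e:bracket} is a Poisson bracket. For $e<e'$ we have
\begin{equation}\label{e:CGL}
\{x_e,x_{e'}\}=(\wt e,\wt e')\,x_ex_{e'}+P_{e,e'},
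\end{equation}
where $P_{e,e'}$ is a polynomial in the entries strictly between $e$ and $e'$. For each square, $P_{A,D}$ contains the monomial $x_Bx_C$. If $e'$ is not the $D$ of a square, then $P_{e,e'}=0$ for all $e<e'$.
\end{lemma}

\begin{proof}
We check the Jacobi identity on three entries belonging to arrows $b_1\le b_2\le b_3$. It is known for one matrix, so assume $b_1<b_3$. Operators at different vertices commute. Hence it suffices to show, at each vertex $i$ incident to all three arrows, that
\[
[\Pi_{12},\Pi_{13}]+[\Pi_{12},\Pi_{23}]+[\Pi_{13},\Pi_{23}]=0,
\]
where $\Pi_{kl}$ is the tensor attached to $(i,b_k,b_l)$ in \eqref{e:bracket}. Put $h=h_i(b_3)$. The standard $r$-matrix $\mathsf r=\sum_{p,q\le h}(1+\sgn(q-p))E_{qp}\otimes E_{pq}$ satisfies this equation, which is the classical Yang-Baxter equation, and $\Pi_{13}=\mathsf r_{13}$. If $b_2<b_3$, then $\Pi_{23}=\mathsf r_{23}$, while $\Pi_{12}-\mathsf r_{12}$ is $\mathfrak{gl}_h$-invariant and so commutes with $\mathsf r_{13}+\mathsf r_{23}$. If $b_2=b_3$, then $\Pi_{12}=\mathsf r_{12}$, while $\Pi_{23}-\mathsf r_{23}$ is invariant and commutes with $\mathsf r_{12}+\mathsf r_{13}$. The identity follows in both cases.

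For entries of one matrix, \eqref{e:CGL} is visible from the standard bracket. For entries of arrows $b<b'$, the terms with $p=q$ give $(\wt e,\wt e')x_ex_{e'}$. Each other nonzero term has $p<q$, and is $\pm2$ times a later entry in the slot of $e$ at $i$ times an earlier entry in the slot of $e'$ at $i$. Different terms give different monomials. So $x_Bx_C$ occurs in $P_{A,D}$. Conversely, if $P_{e,e'}\ne0$, then at one of its vertices $e'$ is neither in the first slot nor first in its slot. It is then the $D$ of a square.
\end{proof}

\subsection{The initial seed}

Since $(\wt e,\wt e)=2$ for all $e$, equation \eqref{e:CGL} says that $R$ is a \emph{symmetric Poisson-CGL extension} in which all the scalars called $\lambda_k$ in \cite{GY} are equal. In this situation Goodearl and Yakimov prove the following. We write $R_{\le e}$ for the subalgebra generated by the entries up to $e$, and similarly $R_{<e}$.

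\begin{theorem}[{\cite[Main Theorem and \S\S5, 11]{GY}}]\label{t:GY}
After rescaling the generators, the following hold.
\begin{enumerate}
\item Up to a scalar, $R_{\le e}$ has a unique $H$-homogeneous Poisson-prime element $y_e\notin R_{<e}$. If $P_{e',e}=0$ for all $e'<e$, then $y_e=x_e$. Otherwise $y_e\in y_{p(e)}x_e+R_{<e}$, for an injective partial function $p$ with $p(e)<e$. The $y_e$ are pairwise log-canonical, and $y_e$ is log-canonical with $x_{e'}$ for $e'\le e$.
\item The $y_e$ form a cluster, in which $y_e$ is mutable exactly when $e$ is in the image of $p$. Its exchange ratio is the unique Laurent monomial $\hat y_e$ of weight $0$ in this cluster with $\{\hat y_e,y_{e'}\}=-2\delta_{e,e'}\hat y_ey_{e'}$ for all $e'$.
\item Every $x_e$ is a cluster variable, and the upper cluster algebra is the localization of $R$ at the frozen variables.
\item The cluster obtained from the reversed order on $E$ lies in the same mutation class, and its exchange ratios satisfy the same equations.
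\end{enumerate}
\end{theorem}

In (2) we have chosen the overall sign of the exchange matrix, which does not affect the cluster algebra. Put $t_e=y_e/y_{p(e)}$, or $t_e=y_e$ if $p(e)$ is undefined.

\begin{proposition}\label{p:seed}
In the coordinates $t_e$, the seed of Theorem \ref{t:GY} is given by the vectors \eqref{e:un}. Its frozen variables are the polynomials $y_c=t^{\one_c}$. The hypothesis of Theorem \ref{t:theta} holds, and $x_e=\vartheta_{\eps_e}$ up to a scalar.
\end{proposition}

\begin{proof}
Define a skew form on $M$ by $\omega(\eps_e,\eps_{e'})=\sgn(e'-e)(\wt e,\wt e')$. Consider the lexicographic order in which later entries are larger. The leading term of $t_e$ is $x_e$. By \eqref{e:CGL}, $\{x^m,x^{m'}\}$ equals $\omega(m,m')x^{m+m'}$ plus lower terms. Since the $t_e$ are log-canonical, it follows that $\{t^m,t^{m'}\}=\omega(m,m')t^{m+m'}$. We claim that
\begin{equation}\label{e:compatible}
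\wt(u_\sigma)=0,\qquad \omega(u_\sigma,\cdot)=-2n_\sigma.
\end{equation}

Let $\sigma$ be a square at $i$ on the levels $\ell,\ell+1$, and put $\beta=\chi_{i,\ell+1}-\chi_{i,\ell}$. Then $\wt B-\wt A=\wt D-\wt C=\beta$, which gives the first equation. The form $\omega$ is the same for all admissible orders, because entries in different rows and columns of one matrix have orthogonal weights. So we may use an order adapted to $i$, in which $A,B$ are adjacent. Then $\omega(\eps_B-\eps_A,\eps_e)$ is $-1$ for $e\in\{A,B\}$, and is $\sgn(e-A)(\beta,\wt e)$ otherwise. The same holds for $C,D$. An entry $e\notin\sigma$ with $(\beta,\wt e)\ne0$ comes before or after the whole square, so $\omega(u_\sigma,\eps_e)=0$. For $e=A,B,C,D$ we get $-2,0,0,2$. This proves \eqref{e:compatible}.

Next we show that $p(D)=A$ for every square. Write $y_D=t^m$, with $m=\eps_D+\eps_{p(D)}+\eps_{p^2(D)}+\cdots$. The operator $y_D^{-1}\{y_D,\cdot\}$ is a derivation of the bracket on $R_{\le D}$, and it multiplies $x_e$ by $\omega(m,\eps_e)$. As $x_Bx_C$ occurs in $\{x_A,x_D\}$, we get $\omega(m,u_\sigma)=0$. By \eqref{e:compatible} this says that $A$ is in the support of $m$. So each diagonal lies in one chain of $p$. By Lemma \ref{l:poisson} the diagonals and the chains of $p$ have the same initial elements, so they coincide.

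It follows that $\langle n_\sigma,m\rangle$ is the exponent of $y_A$ in $t^m$, for every $m\in M$. Now \eqref{e:compatible} and Theorem \ref{t:GY}(2) give $\hat y_A=t^{u_\sigma}$. Each $u_\sigma$ is lexicographically negative, so the $g$-vector of the cluster variable $x_e$ is its leading exponent $\eps_e$. Also $-\one$ is the $g$-vector of $\prod_c y_c^{-1}$. These vectors lie in no half-space.
\end{proof}

The \emph{seeds of the stepped quiver} are those obtained from this one by mutation. We have $U=R[y_c^{-1}:c]$.

\section{The superpotential of a stepped quiver}\label{s:W}

Fix a node $d=(i,a)$. The slots of the active arrows form an initial segment $1,\dots,s_d$ of the slots at $i$. We write $(\ell,s)$ for the entry at level $\ell$ of slot $s$.

\begin{definition}\label{d:W}
A \emph{path} for $d$ is a sequence $a=\ell_0\ge\ell_1\ge\dots\ge\ell_{s_d}=1$ whose \emph{drop} $\ell_{s-1}-\ell_s$ is at most $1$ in every covector slot $s$. We identify it with the vector
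\begin{equation}\label{e:pi}
\pi=\sum_{s\text{ vector}}\ \sum_{\ell_s\le\ell\le\ell_{s-1}}\eps^*_{(\ell,s)}\ -\sum_{\substack{s\text{ covector}\\ \ell_s=\ell_{s-1}}}\eps^*_{(\ell_s,s)}\ \in N,
\end{equation}
which determines it. For a node $d$ and a diagonal $c$ we set
\[
W_d=\sum_\pi z^{-\pi},\qquad W'_c=\sum_{e\in c}z_e,\qquad W=\sum_dq_dW_d+\sum_cW'_c.
\]
There is no path exactly when all active slots are covectors and $s_d<a-1$. In that case we set $W_d=1$.
\end{definition}

Sums of this kind are familiar from geometric crystals \cite{BK} and from the geometric RSK correspondence. For Young diagrams, the latter relates them to sums over the arrows of a grid \cite{NZ}.

We put $\Phi_d=-\Trop(W_d)$, so that $\Phi_d(m)=\max_\pi\langle\pi,m\rangle$. The number $\langle\pi,\one\rangle$ equals $a-1$, plus the number of active vector slots, minus the number of active covector slots. So each $W_d$ is homogeneous for the total degree, as is each $W'_c$.

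\begin{lemma}\label{l:criterion}
Let $S\subset N$ be a nonempty set of vertices of a translate of the unit cube. Suppose that $\langle n,u_\sigma\rangle\ge-1$ for all $n\in S$ and all squares $\sigma$. Suppose also that for each $\sigma$ the elements with equality come in pairs $\{n,n+n_\sigma\}$, and that these pairs connect $S$. Then $P=\sum_{n\in S}z^n$ is a theta function of $U^\vee$.
\end{lemma}

\begin{proof}
By \eqref{e:div} we have $P\in U^\vee$. Let $\vartheta$ occur in the theta expansion of $P$. By valuative independence the Newton polytope of $\vartheta$ lies in that of $P$, so $\vartheta$ is supported on $S$. A line meets $S$ in at most two points. So \eqref{e:div}, applied to $\vartheta$, shows that its coefficients agree on each pair. By connectedness they are all equal, and one of them is $1$.
\end{proof}

\begin{proposition}\label{p:Wtheta}
Each $W_d$ and each $W'_c$ is a theta function of $U^\vee$. In particular it is a Laurent polynomial with positive integer coefficients in every seed.
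\end{proposition}

\begin{proof}
Lemma \ref{l:criterion} applies to $W'_c$ directly by \eqref{e:un}. For $W_d$ we may assume that paths exist. The vectors $-\pi$ are vertices of a translate of the unit cube, and
\[
\langle-\pi,u_\sigma\rangle=(\pi_A-\pi_B)+(\pi_D-\pi_C).
\]

First let $\sigma$ be a square at $i$, on the levels $\ell,\ell+1$ of active slots $s,s+1$. We use square brackets for truth values, and say that the path \emph{stays} at a level in a slot if it enters and leaves the slot at that level. The two differences are as follows.
\[
\begin{array}{c|c|c}
&\text{vector slot}&\text{covector slot}\\ \hline
\pi_A-\pi_B\ \ (\text{slot }s)&[\ell_{s-1}=\ell]-[\ell_s=\ell+1]&[\text{stays at }\ell]-[\text{stays at }\ell+1]\\
\pi_D-\pi_C\ \ (\text{slot }s+1)&[\ell_{s+1}=\ell+1]-[\ell_s=\ell]&[\text{stays at }\ell+1]-[\text{stays at }\ell]
\end{array}
\]
The first can be negative only if $\ell_s=\ell+1$, and the second only if $\ell_s=\ell$. So their sum is at least $-1$. If $\ell_s=\ell+1$, the first is $-1$ exactly when slot $s$ permits lowering $\ell_s$ to $\ell$, and the second is $0$ exactly when slot $s+1$ permits it. If $\ell_s=\ell$, the second is $-1$ exactly when slot $s+1$ permits raising $\ell_s$ to $\ell+1$, and the first is $0$ exactly when slot $s$ permits it. So the sum is $-1$ exactly when $\ell_s\in\{\ell,\ell+1\}$ and switching these values gives another path. Lowering $\ell_s$ adds $n_\sigma$ to $\pi$, so we obtain the required pairs.

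We check that both differences are nonnegative for every other square. At $i$ only the squares on the slots $s_d,s_d+1$ need attention, and there it follows from $\ell_{s_d}=1$. Any other square meeting an active slot belongs to another vertex and joins two different matrices. If $A,B$ lie in an active matrix, they are the last entries of two consecutive slots at $i$. Thus they lie at a level $\ge a$ of two vector slots, or at level $1$ of two covector slots. Since paths descend from $a$ to $1$, we get $\pi_A\ge\pi_B$. Likewise $C,D$, if they lie in an active matrix, lie at level $1$ of two vector slots or at a level $\ge a$ of two covector slots. This gives $\pi_D\ge\pi_C$.

It remains to prove connectedness. Lowering $\ell_s$ moves one unit of drop from slot $s+1$ to slot $s$. If we do this as long as possible, we reach a path in which every slot preceding a positive drop is a covector slot with drop $1$. There is only one such path.
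\end{proof}

\section{The boundary divisors and their valuations}\label{s:boundary}

For a diagonal $c$, let $v_c$ be the order of vanishing along the irreducible hypersurface $\{y_c=0\}\subset Y$. The $v_d$ and the $v_c$ are our \emph{boundary valuations}. We put
\[
L_{\rr,\rr'}=\{f\in U: v_d(f)\ge-r_d\text{ and }v_c(f)\ge-r'_c\text{ for all }d,c\},
\]
so that $L_{\rr,\mathbf 0}=L_\rr$. In this section we show that valuative independence applies to the boundary valuations.

\begin{lemma}\label{l:filtered}
Each boundary valuation $v$ is $H$-invariant and satisfies $v(\{f,g\})\ge v(f)+v(g)$.
\end{lemma}

\begin{proof}
By the Leibniz rule it suffices to consider $f,g\in R$. For $v_c$ both claims hold because $y_c$ is homogeneous and Poisson-prime.

Let $d=(i,a)$. An element of $H$ acts as an element of $\GL_a$ followed by an automorphism commuting with $\GL_a$, so it preserves $\tp_a$. Call a bilinear map $\beta:R\times R\to R$ \emph{filtered} if $\tp_a\beta(f,g)\le\tp_af+\tp_ag$. Every $\GL_a$-equivariant bilinear map is filtered, because the highest weights in a tensor product are dominated by the sum of the highest weights of the factors. Elements of $\mathfrak{gl}_a$, and operators commuting with $\GL_a$, do not increase $\tp_a$. So we may apply them to the arguments of a filtered map.

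We now group the terms of \eqref{e:bracket}. The terms at other vertices, and those in which $b,b'$ are both inactive, only involve operators commuting with $\GL_a$. Suppose that exactly one of $b,b'$ is active. Then it is the earlier one, and $p,q<a$. Summing over the active arrow gives an element of $\mathfrak{gl}_a$ on one argument and a commuting operator on the other. Finally suppose that both are active. The terms with $p,q\le a$ and coefficient $\sgn(q-p)$, summed over $b$ and $b'$, give elements of $\mathfrak{gl}_a$ on both arguments. In what remains, the coefficient does not depend on those of the indices $p,q$ which are at most $a$. Summing over these indices is an equivariant contraction. Hence the bracket is filtered.
\end{proof}

\begin{proposition}\label{p:monomial}
In the initial seed, each boundary valuation $v$ equals $v_n$ for some $n\in N$. Consequently $\{f\in U:v(f)\ge k\}$ is spanned by theta functions, for every $k\in\Z$.
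\end{proposition}

\begin{proof}
Let $F$ be the space of Laurent polynomials $f$ in $t$ with $v(f)\ge k$. By Lemma \ref{l:filtered}, $F$ is stable under $H$ and under the operators $t^{-m'}\{t^{m'},\cdot\}$, which multiply $t^m$ by $\omega(m',m)$. These commuting operators separate the monomials. Indeed, if $m\ne0$ has weight zero and $e$ is the last entry in its support, then
\[
\omega(m,\eps_e)=\sum_{e'<e}m_{e'}(\wt e',\wt e)=-2m_e\ne0.
\]
So $F$ is spanned by monomials for every $k$. This says that $v=v_n$, where $\langle n,m\rangle=v(t^m)$. The last claim is Theorem \ref{t:theta}(3).
\end{proof}

\section{The equality of the Newton-Okounkov body and the superpotential polytope}\label{s:proof}

\begin{definition}
Let $G$ be a seed. Choose a translation-invariant total order on $M$ in which the vectors $u_\sigma$ of $G$ are positive. For $0\ne f\in U$, let $\val_G(f)$ be the smallest exponent in the expansion of $f$ in $G$. The \emph{Newton-Okounkov body} and the \emph{superpotential polyhedron} are
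\begin{align*}
\Delta_G(\rr,\rr')&=\overline{\operatorname{conv}\bigcup_{k\ge1}\tfrac1k\val_G\big(L_{k\rr,k\rr'}\setminus\{0\}\big)},\\
\Gamma_G(\rr,\rr')&=\{m\in M_\R:\ \Trop(W_d^G)(m)+r_d\ge0,\ \ \Trop(W'^{\,G}_c)(m)+r'_c\ge0\text{ for all }d,c\}.
\end{align*}
\end{definition}

The lexicographic orders on $\mathcal X$-cluster coordinates used in \cite{RW24} are of this kind.

\subsection{Leading monomials at one node}

Fix a node $d=(i,a)$ and an admissible order adapted to $i$. Let $\prec$ be the lexicographic order on monomials in which \emph{earlier} entries are larger.

\begin{lemma}\label{l:step}
Let $x_1,\dots,x_a$ be the entries at levels $1,\dots,a$ of an active slot. Let $x^\mu$ be the largest monomial in these variables occurring in $0\ne f\in R$, and let $f_\mu$ be its coefficient. For $j\le\ell\le a$ we have
\[
\tp_\ell(f)-\tp_j(f_\mu)\ \ge\
\begin{cases}
\mu_j+\dots+\mu_\ell&\text{for a vector slot},\\
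-\mu_j&\text{for a covector slot with }\ell=j,\\
0&\text{for a covector slot with }\ell=j+1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $y=(x,y')$. Take $g$ as in Lemma \ref{l:top}(2), and let $g_0$ be obtained from it by setting $\gamma_{j+1}=\dots=\gamma_\ell=0$. Then
\[
\deg_\tau f(gy)\le\tp_\ell(f),\qquad \deg_\tau f_\mu(g_0y')=\tp_j(f_\mu).
\]
Substitutions not involving $\tau$ do not increase the degree in $\tau$, and neither does taking coefficients in other variables.

For a vector slot, substitute $x_p=0$ and $\gamma_p=w_p/x_j$ for $j<p\le\ell$. Here $w_p$ is a new variable, which takes the place of $x_p$ in the order $x_1\succ x_2\succ\cdots$. The vector $gx$ becomes
\[
(x_1+\tau\gamma_1x_j,\ \dots,\ x_{j-1}+\tau\gamma_{j-1}x_j,\ \tau x_j,\ \tau w_{j+1},\dots,\tau w_\ell,\ x_{\ell+1},\dots,x_a).
\]
Since $w_p/x_j\prec1$, the leading coefficient of $f(gy)$ in the variables $x,w$ is $\tau^{\mu_j+\dots+\mu_\ell}f_\mu(g_0y')$.

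For a covector slot the order is $x_a\succ\dots\succ x_1$. The matrix $g$ changes only the $j$-th entry, to $\tau^{-1}x_j-\sum_{p\ne j}\gamma_px_p$. If $\ell=j$, the leading coefficient of $f(gy)$ is therefore $\tau^{-\mu_j}f_\mu(g_0y')$. If $\ell=j+1$, substitute $x_j=0$ and $\gamma_{j+1}=-w/x_{j+1}$, with $w$ taking the place of $x_j$ in the order. Then the $j$-th entry has leading term $w$, and $w/x_{j+1}\prec1$. So the leading coefficient is $f_\mu(g_0y')$.
\end{proof}

\begin{proposition}\label{p:leading}
For every $k\in\Z$, the set of $\prec$-leading exponents of the nonzero $f\in R$ with $\tp_a(f)\le k$ is $\{m\in\NN^E:\Phi_d(m)\le k\}$.
\end{proposition}

\begin{proof}
Call an entry \emph{inert} unless it has level at most $a$ in an active slot. Let $f$ have leading exponent $m$. We reach its leading term by taking leading coefficients in the inert variables and the active slots, in the given order. Taking a coefficient in an inert variable increases no $\tp_\ell$. Given a path $\pi$, apply Lemma \ref{l:step} to slot $s$ with $(\ell,j)=(\ell_{s-1},\ell_s)$. The process ends with a nonzero constant, so $\tp_a(f)\ge\langle\pi,m\rangle$. If there is no path, dropping by one in each slot gives $\tp_a(f)\ge0$. In all cases
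\begin{equation}\label{e:lower}
\tp_a(f)\ge\Phi_d(m).
\end{equation}

For the converse we count. Fix the exponent of each inert variable, and the degree in the first $a$ entries of each active slot. The resulting piece of $R$ is a tensor product of symmetric powers of $\C^a$ and of its dual. We identify its monomials with the elements of its crystal. Namely, $m$ corresponds to the word $w$ obtained by writing $a^{m_a}\cdots1^{m_1}$ for each vector slot and $\bar1^{m_1}\cdots\bar a^{m_a}$ for each covector slot, in order. We use Kashiwara's convention, in which a word is of highest weight when all its prefixes have dominant weight. Let $\nu(m)$ be the highest weight of the component of $w$. The subspace $\{\tp_a\le k\}$ of our piece has dimension $\#\{m:\nu_1(m)\le k\}$, which is also its number of leading exponents. By \eqref{e:lower} it therefore suffices to prove that $\nu_1(m)\le\Phi_d(m)$.

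Let $\wt_\ell$ count the letters $\ell$ minus the letters $\bar\ell$. The maximal power of the $\ell$-th raising operator is a Pitman transform \cite{BBO}. It replaces $\wt_\ell$ of each prefix by the maximum of $\wt_{\ell+1}(w')+\wt_\ell(w'')$ over the factorizations $w'w''$ of that prefix, and it does not change $\wt_1,\dots,\wt_{\ell-1}$. Applying such maximal powers along a reduced word for the longest permutation leads to the highest weight element \cite{Lit}. Choose a reduced word which begins $a-1,\dots,2,1$ and does not use $1$ again. We obtain the formula of Greene type
\[
\nu_1(m)=\max_{w=w_aw_{a-1}\cdots w_1}\ \sum_\ell\wt_\ell(w_\ell).
\]

Take an optimal factorization. Choose $a=\ell_0\ge\dots\ge\ell_{s_d}=1$ so that slot $s$ ends in the factor $w_{\ell_s}$, endpoints included. Define $\pi$ by \eqref{e:pi}. Comparing slot by slot, and using $m\ge0$, we find $\nu_1(m)\le\langle\pi,m\rangle$. If there are no paths, then all slots are covectors and this is at most $0=\Phi_d(m)$.

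Otherwise, suppose that some covector slot $s$ has drop at least $2$. Since paths exist, some slot is a vector slot or a covector slot with drop $0$. Move one unit of drop from $s$ to a nearest such slot $s'$. The slot $s$ and the slots between $s$ and $s'$ are covector slots with positive drop, so they contribute $0$ before and after the move. The contribution of $s'$ does not decrease. After finitely many moves we reach a path, so $\nu_1(m)\le\Phi_d(m)$.
\end{proof}

\subsection{Theta functions and arbitrary seeds}

Proposition \ref{p:leading} treats one node at a time, and uses a different term order for each vertex. The theta basis allows us to combine these statements.

\begin{proposition}\label{p:values}
For all $m\in M$ we have $v_d(\vartheta_m)=\Trop(W_d)(m)$ and $v_c(\vartheta_m)=\Trop(W'_c)(m)$.
\end{proposition}

\begin{proof}
Let $\prec$ be the lexicographic order of any admissible order, with earlier entries larger. Then $u_\sigma\prec0$ for every square, since $A$ comes first. So the $\prec$-leading term of $\vartheta_m$ in the variables $t$ is $t^m$. As $x_e$ is a scalar multiple of $\vartheta_{\eps_e}$, every $f\in R$ has the same leading exponent in $x$ as in $t$. Hence, if a subspace of $R$ is spanned by theta functions, their labels are the leading exponents of its elements as polynomials in $x$.

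By Proposition \ref{p:monomial}, the ring $R=\{f\in U:v_c(f)\ge0\text{ for all }c\}$ is spanned by theta functions. Therefore $\vartheta_m\in R$ exactly when $m\in\NN^E$. Now $v_c(\vartheta_m)\ge k$ holds exactly when $y_c^{-k}\vartheta_m$, multiplied by high powers of the other frozen variables, lies in $R$. By Theorem \ref{t:theta}(2) this means $m_e\ge k$ for all $e\in c$. This proves the second formula.

In the same way $\{f\in R:v_d(f)\ge-k\}$ is spanned by theta functions. By Lemma \ref{l:top} and Proposition \ref{p:leading}, their labels are the $m\in\NN^E$ with $\Phi_d(m)\le k$. So $v_d(\vartheta_m)=-\Phi_d(m)$ for $m\in\NN^E$. When $\one$ is added to $m$, each side changes by its value at $\one$: the left by Theorem \ref{t:theta}(2), and the right because $W_d$ is homogeneous. So the formula holds on all of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Positivity is Proposition \ref{p:Wtheta}. By Propositions \ref{p:monomial} and \ref{p:values}, the space $L_{\rr,\rr'}$ has a basis consisting of the $\vartheta_m$ such that
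\[
\Trop(W_d)(m)\ge-r_d\quad\text{and}\quad\Trop(W'_c)(m)\ge-r'_c\qquad\text{for all }d,c.
\]
By \eqref{e:trop} these inequalities say that $\Psi_G(m)\in\Gamma_G(\rr,\rr')$. By Theorem \ref{t:theta}(1) we have $\val_G(\vartheta_m)=\Psi_G(m)$, and $\Psi_G$ is a bijection of $M$. Hence $\val_G(L_{\rr,\rr'}\setminus\{0\})=\Gamma_G(\rr,\rr')\cap M$.

Since $\Gamma_G(k\rr,k\rr')=k\Gamma_G(\rr,\rr')$ for $k\ge1$, the union in the definition of $\Delta_G$ is the set of rational points of the rational polyhedron $\Gamma_G$. Thus $\Delta_G=\Gamma_G$.

If $Q$ is acyclic then $L_{\mathbf 0}=\C$. So the recession cone $\Gamma_G(\mathbf 0,\mathbf 0)$ is zero and our polyhedra are bounded. The value semigroup of $\bigoplus_kL_{k\rr}$ consists of all lattice points in the cone over $\Gamma_G(\rr,\mathbf 0)$. It is therefore finitely generated and normal, and Anderson's theorem \cite{And} gives a flat degeneration of $X_\rr$ to $\Proj$ of its semigroup algebra.
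\end{proof}

\section{The case of Grassmannian Schubert varieties}\label{s:schubert}

We return to Example \ref{ex:schubert}. The squares are the $2\times2$ blocks of $\lambda$, with $A$ in the northwest and $D$ in the southeast, and the diagonals are the usual ones. The bracket is the standard one on matrices, with columns read from left to right. The function $W_d$ is a sum over the lattice paths from the southwest box to the northeast box of the rectangle whose corner is the removable box $d$. When $\lambda$ is a rectangle, our initial polytope is the FFLV polytope, which Fang and Fourier realized using a plabic graph \cite{FF}.

Every exponent of $W_d$ or $W'_c$ pairs to $\pm1$ with some $\one_{c'}$, where $c'$ can be chosen to depend only on the summand. Mutation preserves these pairings. So
\begin{equation}\label{e:primitive}
\text{in every seed, all exponents of }W_d\text{ and }W'_c\text{ are primitive vectors.}
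\end{equation}

\begin{proposition}\label{p:compare}
The seed of the rectangles network of \cite[\S3]{RW24} is one of our seeds. In this seed the $W_d$ and $W'_c$ are the summands of $W^\lambda$, with the $W_d$ being those that carry quantum parameters.
\end{proposition}

\begin{proof}
Let $G$ be the seed obtained from the reversed order, as in Theorem \ref{t:GY}(4). Consider the minor on the largest square in $\lambda$ with northwest corner $e$. It is irreducible and homogeneous. It is log-canonical with every entry which is neither strictly northwest nor strictly southeast of that square, and hence with every entry from $e$ onwards. By Theorem \ref{t:GY}(1), it is the cluster variable of $G$ at $e$, up to a scalar. Define the coordinates $t_e$ of $G$ as ratios of successive cluster variables, as before. The proof of Proposition \ref{p:seed}, with the order reversed, shows that $G$ has the vectors $-u_\sigma$ and $-n_\sigma$.

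Let $\xi_e$ be the face parameters of the rectangles network. In that chart $x_e$ is the sum of the weights of the paths from the row of $e$ to the column of $e$, up to signs which can be absorbed by $H$. The minor above has a single flow, consisting of nested hooks, since each path must use a different box of its diagonal. So up to a scalar, $t_e$ is the weight of the hook at $e$, which is the product of the $\xi_{e'}$ over the boxes $e'$ weakly southeast of $e$. The two tori therefore agree, and $t^{-u_\sigma}$ is a scalar multiple of $\xi_A$. The part of $x_A$ supported on $\eps_A+\Z u_\sigma$ is the hook weight times $1+\xi_A^{-1}$. Since $x_A$ remains Laurent after mutation at $\sigma$, we get $t^{-u_\sigma}=\xi_A$ exactly. Other scalars do not affect mutations or valuations. Pairing $-n_\sigma$ with the exponents of the $\xi_e$ gives the rectangles quiver, with arrows pointing east, south and northwest as drawn in \cite[\S3]{RW24}. This identifies the seeds, and hence also the dual seeds.

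Let $\rr=(1,\dots,1)$. By Theorem \ref{t:A} and the rectangles case \cite[\S\S8, 9.1]{RW24}, our polytope $\Gamma_G(\rr,\mathbf 0)$ equals $\Gamma^\lambda_{\mathrm{rec}}$. This is an order polytope. Its facets correspond bijectively to the monomials of $W^\lambda_{\mathrm{rec}}$, whose exponents are primitive.

Let $P$ be a summand of $W^\lambda$, with its quantum parameter omitted. It is a cluster variable divided by a frozen variable \cite[\S7.2]{RW24}, so it is a theta function. Choose a monomial $z^n$ of $P$. The corresponding facet is also defined by a monomial of one of our summands $P'$, and by \eqref{e:primitive} this monomial is again $z^n$. The constant terms of the two inequalities agree, so $P$ carries a quantum parameter exactly when $P'$ does. Let $m$ be a rational point in the relative interior of the facet. Then $n$ is the unique exponent minimizing $\langle\cdot,m\rangle$ in both $P$ and $P'$. If $P\ne P'$, a linear combination of them would cancel this term, contrary to valuative independence. So $P=P'$. Both superpotentials have one summand for each removable box and one for each diagonal, so this accounts for all of ours.
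\end{proof}

Finally, the Pl\"ucker coordinates of $X_\lambda$ have distinct $H$-weights, and theta functions are $H$-homogeneous. So the Pl\"ucker coordinates are, up to scalars, the theta basis of $L_{(1,\dots,1)}$, and their valuations are the lattice points of $\Delta_G^\lambda$. This recovers all of \cite[Theorem A]{RW24} and completes the proof of Theorem \ref{t:B}.

\section{How the polytope depends on the seed}\label{s:finite}

The first half of the following proof is related to the observation in \cite{ACGK} that a Fano polytope has only finitely many mutations.

\begin{proof}[Proof of Theorem \ref{t:C}]
Write $W_\beta$ for any of the $W_d$ and $W'_c$, and $v_\beta$ for the corresponding valuation. Put $r_\beta=r_d$ for a node and $r_\beta=0$ for a diagonal. Let $m_0$ be a small positive rational multiple of $\one$. The number $\langle n,m_0\rangle+r_\beta$ is the same for all seeds $G$ and all exponents $n$ of $W^G_\beta$, because $W_\beta$ is homogeneous and mutation preserves the pairing with $\one$. Call it $\delta_\beta$. It is positive for small $m_0$. By Theorem \ref{t:A},
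\[
P_G:=\Delta_G(\rr,\mathbf 0)-m_0=\{m:\ \Trop(W^G_\beta)(m)\ge-\delta_\beta\text{ for all }\beta\}.
\]
This polytope contains $0$ in its interior. Its volume is independent of $G$, since $\Psi_G$ is piecewise unimodular.

Suppose that $k\Delta_G(\rr,\mathbf 0)$ is a lattice polytope for infinitely many seeds. Replacing $k$ by a multiple, we may assume that the same holds for $kP_G$. There are finitely many lattice polytopes of a given positive volume up to integral equivalence \cite{LZ}, and each has finitely many lattice points. So infinitely many of our seeds admit $\gamma_G\in\GL(M)$ carrying $P_G$ to one fixed polytope $P$. We use $\gamma_G$ to change coordinates in each of these seeds, and so assume that $P_G=P$.

We claim that the vectors $u_\sigma,n_\sigma$ of these seeds range over a finite set. The exponents of $W^G_\beta$ lie in $\delta_\beta$ times the polar of $P$, which is bounded. Since $P$ is bounded and $u_\sigma\ne0$, some exponent $n$ of some $W^G_\beta$ has $\langle n,u_\sigma\rangle=-h<0$. For every such $n$, condition \eqref{e:div} gives two exponents of $W_\beta^G$ differing by $h'n_\sigma$, with $h'\ge h$. So $n_\sigma$ is bounded, and $h\le h_0$ for a constant $h_0$. Thus $\Trop(W_\beta^G)(u_\sigma)\ge-h_0$ for all $\beta$, so $u_\sigma$ lies in a fixed dilate of $P$. This proves the claim.

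Hence infinitely many of our seeds have the same vectors $u_\sigma,n_\sigma$. Fix one of them, $G_0$. For any other, $G$, let $\phi_G$ be the automorphism of $\C(Y)$ sending the monomial $t^m$ of $G_0$ to the monomial $t^m$ of $G$. By Theorem \ref{t:theta}(1), it sends the theta function with $\val_{G_0}=m$ to the theta function with $\val_G=m$.

For $l\ge1$, let $\Theta_l$ be the set of theta functions $\vartheta$ with $v_\beta(\vartheta)\ge-l\delta_\beta$ for all $\beta$. By Proposition \ref{p:values} and \eqref{e:trop}, for each of our seeds $\Theta_l$ is the set of theta functions with $\val_G(\vartheta)\in lP$. So $\Theta_l$ is finite, and $\phi_G$ permutes it. For large $l$ it contains a scalar multiple of every $x_e$, so $\phi_G$ is determined by this permutation. There are therefore finitely many $\phi_G$. But $\phi_G$ determines the Laurent monomials of $G$, which is a contradiction.
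\end{proof}

\begin{corollary}
For a Grassmannian Schubert variety $X_\lambda$, each isomorphism class of varieties occurs as the toric variety of $\Delta^\lambda_G$ for only finitely many seeds $G$. So the construction of \cite{RW24} gives infinitely many non-isomorphic toric degenerations exactly when there are infinitely many seeds.
\end{corollary}

\begin{proof}
A projective toric variety determines its fan up to lattice isomorphism, because the maximal tori of its automorphism group are conjugate. By \eqref{e:primitive}, each facet of $\Delta_G^\lambda$ has an equation $\langle n,m\rangle=0$ or $\langle n,m\rangle=-1$, where $n$ is the primitive generator of a ray of that fan. By Cramer's rule the denominators of the vertices are bounded in terms of the fan. Now apply Theorem \ref{t:C}.
\end{proof}

\end{document}
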